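\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\newcommand{\tn}{\mathsf{n}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\its}[3]{\langle #1\rangle_{#2}^{#3}}
\newcommand{\dt}{\mathrm{date}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\Len}{\mathrm{Len}}
\newcommand{\shortest}{\mathrm{short}}
\newcommand{\leftmost}{\mathrm{left}}
\newcommand{\longest}{\mathrm{long}}
\newcommand{\sub}[3]{#1\{#2:=#3\}}
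\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}[1]{\ensuremath{(\mathrm{#1})}}

\title{Dated intersection types\\ and the lengths of all $\beta$-reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a typing system for the pure $\lambda$-calculus in which non-idempotent intersections carry \emph{dates}. A term reaches its normal form in exactly $n$ $\beta$-steps, for some choice of redexes, if and only if it has a tight typing tree of measure $n$. Bernadet and Graham-Lengrand obtained such an exact measure for longest reduction sequences, and later work did so for other fixed strategies. Here it covers all reduction sequences at once, including the shortest.

A weighted count on any of these trees gives the length of the leftmost reduction and, under a condition on erasure, the length of the longest one. It follows that if a term reaches in $n$ steps a normal form with $\ell$ variable occurrences, then leftmost reduction takes at most $\ell(2^n-1)$ steps. This replaces a factorial bound of Asperti and L\'evy by an exponential one, which is optimal up to its base.

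Finally, we show that the shortest length, unlike the longest, cannot be read off a principal typing tree unless $\mathrm{P}=\mathrm{NP}$. Given that tree, it is NP-hard to approximate within any constant factor.
\end{abstract}

\section{Introduction}

Intersection types~\cite{CD78} characterise termination properties of $\lambda$-terms. When intersection is not idempotent they also measure computations, as de~Carvalho showed for Krivine's machine~\cite{dC18}. Bernadet and Graham-Lengrand~\cite{BGL13} proved the corresponding result for strong normalisation: if the principal typing tree of $M$ has $n$ application rules and degree $d$, then the longest $\beta$-reduction sequence from $M$ has length $n-d$. Accattoli, Graham-Lengrand and Kesner~\cite{AGK18} replaced principality by a simpler condition, \emph{tightness}, and gave exact measures for head, leftmost, maximal and linear head evaluation. Exact measures are now also known for call-by-need~\cite{AGL19} and useful call-by-value~\cite{BKM26}, among others.

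Each of these results fixes a strategy and assigns one number to a term. But a term has a whole set of lengths,
\[
\Len(M):=\{\,n \mid M\longrightarrow_\beta^n N\text{ with $N$ normal}\,\}.
\]
For instance, with $I:=\lambda u.u$, the term $(\lambda x.c\,x\,x)(I\,y)$ normalises in two steps or in three. Its usual typing tree types $I\,y$ twice, and does not say whether that redex is contracted before or after it is copied.

This paper makes three contributions.

\para{Measuring every reduction sequence}
We attach a date to each intersection and to each arrow. An intersection says when a subterm is copied, and an arrow says when it is applied. An arrow that is eliminated before a copy is counted once; after the copy, it is counted in each component. The rules mention neither reduction nor strategies, and we prove (Theorem~\ref{th:all}) that for every term $M$,
\[
\Len(M)=\{\,\text{measure of }\pi \mid \pi\text{ is a tight typing tree of }M\,\}.
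\]
The length computed in~\cite{BGL13} is the maximum of this set. To our knowledge, no earlier typing system determines the whole set, or its minimum.

Typing each subterm once, with a type that branches, is an idea of Wells and Haack~\cite{WH02}, and is close to Ehrhard's indexed presentation of non-idempotent types~\cite{Ehr20}. Our treatment of normal forms comes from~\cite{AGK18}. Barenbaum and Ciruelos~\cite{BC18} use non-idempotent types to study the space of all reductions of a term, but their aim is to factor out garbage rather than to count steps. What we add is the dates, and the proof that local conditions on them force a global schedule.

\para{Leftmost and longest reductions from any tree}
A tree also measures reductions other than the one it describes. A weighted count on any tight tree gives the exact length of the leftmost reduction. A variant gives the exact length of the longest reduction when the tree is \emph{lossless} (Theorem~\ref{th:weights}). Every strongly normalising term has such a tree, and every tight tree of a $\lambda I$-term is lossless. So we recover the exact measure of~\cite{BGL13} for the pure calculus, from trees whose measure may be exponentially smaller.

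This lets us compare strategies. Xi~\cite{Xi99} gave a doubly exponential bound on the cost of standardisation. For terms that reduce to a boolean in $n$ steps, Asperti and L\'evy~\cite{AL13} bounded the standard reduction by a factorial in $n$. We obtain $2^n-1$, and more generally $\ell(2^n-1)$ for a normal form with $\ell$ variable occurrences (Theorem~\ref{th:exp}). Like~\cite{AL13}, the proof counts backwards from the result. Its doubling step is related to Vaux's bounds on the collapse of size in resource reduction~\cite{Vau19}.

\para{Shortest reductions}
The first result gives the shortest length as a minimum over trees. One would prefer to read it off a single canonical tree, as for the longest. We prove that this is intractable: given the principal tree, it is NP-hard to approximate the shortest length within any constant factor (Theorem~\ref{th:hard}). Unless $\mathrm{NP}=\mathrm{coNP}$, changing the typing system does not help (Corollary~\ref{cor:nogo}). The construction starts from the dilemma behind optimal reduction~\cite{Lev80,Lam90}, in which avoiding one duplication forces another.

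\para{Structure of the paper}
Section~\ref{sec:calc} defines the system. Sections~\ref{sec:sound} and~\ref{sec:compl} prove Subject Reduction and Subject Expansion, giving soundness and completeness. Section~\ref{sec:complexity} derives the exact measures and the exponential bound. Section~\ref{sec:short} treats shortest reductions, and Section~\ref{sec:concl} concludes.

\section{The calculus}\label{sec:calc}

\subsection{Terms}

Terms are given by $M,N::=x\mid\lambda x.M\mid M\,N$, under Barendregt's convention, and $\longrightarrow$ is $\beta$-reduction. By \emph{subterm} we always mean an occurrence. In $M\,N$ we call $M$ the \emph{function part} and $N$ the \emph{argument}. In a \emph{$\lambda I$-term}, every abstraction uses its variable.

We write $\shortest(M):=\min\Len(M)$. We write $\leftmost(M)$ for the length of the leftmost-outermost reduction from $M$, and $\longest(M)$ for the supremum of the lengths of all reductions from $M$. Both may be infinite. With $f_0:=\leftmost$ and $f_1:=\longest$, we have for $\eps\in\{0,1\}$:
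\begin{equation}\label{eq:rec}
\begin{aligned}
f_\eps(\lambda x.P)&=f_\eps(P),\qquad\qquad
f_\eps(x\,N_1\cdots N_p)=\textstyle\sum_i f_\eps(N_i),\\
f_\eps((\lambda x.P)\,Q\,\vec N)&=1+f_\eps(\sub PxQ\,\vec N)+
\begin{cases}f_1(Q)&\text{if }\eps=1\text{ and }x\notin\fv(P),\\0&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
The only equation that is not immediate is the last one for $\eps=1$, which is the Fundamental Lemma of Maximality~\cite{RSSX99}. In particular, $\leftmost=\longest$ on $\lambda I$-terms.

\subsection{Types}

\begin{definition}[Dated types]
A \emph{date} $t$ is an element of $\mathbb N\cup\{\infty\}$, and a \emph{tag} $o$ is $\tn$ or $\ta$. Types are \emph{intersections} and \emph{arrows}:
\[
A,B,C,F\ ::=\ \its{A_1,\dots,A_k}to\ \mid\ \its{A_1,\dots,A_k}to\to A_0\qquad(k\ge0).
\]
In both cases the date of the type is $t$, and we require $t<\dt(A_i)$ for every $A_i$ that appears. So the only types of date $\infty$ are $\its{}\infty\tn$ and $\its{}\infty\ta$.

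A type is \emph{arrow-free} if it contains no arrow. It is \emph{inert} if, moreover, all its tags are $\tn$.
\end{definition}

The type of a subterm describes its future. The type $\its{A_1,\dots,A_k}to$ says that at date $t$ the subterm is replaced by $k$ copies, with futures $A_1,\dots,A_k$. The tag is $\ta$ if the subterm is an abstraction at that date, and $\tn$ otherwise. The case $k=0$ is erasure if $t$ is finite, and survival in the normal form if $t=\infty$. An arrow $B\to A$ says that, at its date, the subterm is the function part of the contracted redex, with an argument of type $B$ and a contractum of type $A$.

\subsection{Typing judgements}

We use $U$ for finite multisets of types and $+$ for their sum. A context $\Gamma$ maps variables to such multisets, almost all of them empty. Judgements have the form $\Gamma\vdash^E M:A$, where $E$ is a finite set of dates. They are derived by the rules of Fig.~\ref{fig:rules}, with two auxiliary relations $\app$ and $\abs$. A union $\uplus$ is defined only on disjoint sets.

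\begin{figure}[ht]
\hrule
\begin{gather*}
\frac{}{x:[A]\vdash^{\emptyset}x:A}\,\rn{Var}
\qquad
\frac{\Gamma,x:U\vdash^E M:A\qquad\abs(U,A,F)}{\Gamma\vdash^E\lambda x.M:F}\,\rn{Abs}
\\[6pt]
\frac{\Gamma\vdash^{E_1}M:F\qquad\Delta\vdash^{E_2}N:B\qquad\app(F,B,A,E)}
{\Gamma+\Delta\vdash^{E_1\uplus E_2\uplus E}M\,N:A}\,\rn{App}
\\[10pt]
\frac{}{\app(B\to A,\,B,\,A,\,\{\dt(B)\})}\,\rn{App_\to}
\qquad
\frac{}{\abs([\vec C],\,A,\,\its{\vec C}to\to A)}\,\rn{Abs_\to}
\\[6pt]
\frac{\app(F_i,B_i,A_i,E_i)\ \ (1\le i\le k)\qquad o=\tn\text{ if }t=\infty}
{\app(\its{\vec F}to,\ \its{\vec B}t{o'},\ \its{\vec A}t\tn,\ E_1\uplus\dots\uplus E_k)}\,\rn{App_\cap}
\\[6pt]
\frac{\abs([C_i^1,\dots,C_i^m],A_i,F_i)\ \ (1\le i\le k)}
{\abs([\its{\vec C^1}t\tn,\dots,\its{\vec C^m}t\tn],\ \its{\vec A}to,\ \its{\vec F}t\ta)}\,\rn{Abs_\cap}
\\[6pt]
\frac{\abs(U+[\vec C],A,F)\qquad t<\dt(F)}{\abs(U+[\its{\vec C}t\tn],A,F)}\,\rn{Open}
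\end{gather*}
\hrule
\caption{The dated system. In each rule all vectors have the same length $k\ge0$, and $m\ge0$.}
\label{fig:rules}
\end{figure}

Rules \rn{App_\cap} and \rn{Abs_\cap} apply when a whole subterm is copied. Rule \rn{Open} applies when a variable is copied without its binder.

A typing tree has the shape of its term. We therefore identify it with a \emph{labelling} $\pi$, which gives each subterm $S$ a type $\pi(S)$. A labelling is a tree exactly when two conditions hold. First, $\app$ holds at each application, with pairwise disjoint sets of dates. Second, $\abs$ holds at each abstraction, where $U$ collects the types of the occurrences of the bound variable.

\begin{definition}[Measure, tight and lossless trees]
Let $\pi$ conclude $\Gamma\vdash^E M:A$. We write $E(\pi):=E$.
\begin{itemize}
\item The \emph{measure} of $\pi$ is the cardinality of $E$. This is the number of uses of \rn{App_\to}.
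\item $\pi$ is \emph{tight} if $\dt(A)=\infty$ and all the types in $\Gamma$ are inert.
\item $\pi$ is \emph{lossless} if it can be derived under two restrictions on the instances with $k=0$: in \rn{App_\cap} the tag $o$ is $\tn$, and in \rn{Open} the type $F$ is arrow-free.
\end{itemize}
\end{definition}

Informally, a lossless tree erases no redex, and no variable whose binder is later applied.

\begin{example}\label{ex:two}
Let $M:=(\lambda x.c\,x\,x)(I\,y)$ and $\star:=\its{}\infty\tn$. Give the type $\star$ to $M$ and to all the subterms of $c\,x\,x$. With $D:=\its{\star,\star}2\tn$, we get a tight tree of measure $2$ from
\[
\lambda x.c\,x\,x:D\to\star,\qquad I:\its D1\tn\to D,\qquad y:\its D1\tn.
\]
We get a tight tree of measure $3$ from
\[
\lambda x.c\,x\,x:\its{\star,\star}1\tn\to\star,\qquad
I:\its{\,\its\star2\tn\to\star,\ \its\star3\tn\to\star\,}1\ta,\qquad
y:\its{\,\its\star2\tn,\its\star3\tn\,}1\tn.
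\]
\end{example}

\begin{lemma}[Basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\app(F,B,A,E)$, then either $F=B\to A$ and $E=\{\dt(F)\}$, or $F$, $B$, $A$ are intersections with the same date and the same number of components.
\item If $\abs(U,A,F)$, then either $F=B\to A$ for some $B$, or $A$ and $F$ are intersections with the same date and the same number of components, and $F$ has tag $\ta$.
\item If $\abs(U+[C],A,F)$ and $\dt(C)<\dt(F)$, then $C$ has the form $\its{C_1,\dots,C_k}t\tn$ and $\abs(U+[C_1,\dots,C_k],A,F)$. If the first judgement has a lossless derivation, then so does the second, and $k=0$ implies that $F$ is arrow-free.
\item If $F$ is arrow-free, then so are all the types in any judgement $\abs(U,A,F)$ or $\app(F,B,A,E)$.
\item If $\abs([\,],A',F)$ and $\app(F,B,A,E)$, then $B$ is arrow-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 is by inspection. Points 2, 4 and 5 are by induction on derivations; in point 5, an arrow $F$ must have an empty domain.

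For point 3, note that in the conclusions of \rn{Abs_\to} and \rn{Abs_\cap}, no member of the multiset has a date earlier than $\dt(F)$. So the last rule is \rn{Open}. If it introduces $C$, we are done. Otherwise we apply the induction hypothesis to its premise and then reapply the rule, with the same $F$.
\end{proof}

\section{Soundness}\label{sec:sound}

We show that the earliest date of a tight tree designates a redex, and that contracting this redex removes exactly that date. We first treat trees with no finite date.

\begin{lemma}[Normal terms]\label{lem:normal}
A term has a tight tree with no finite date if and only if it is normal. Such a tree is lossless and has measure $0$.
\end{lemma}

\begin{proof}
In such a tree every abstraction has tag $\ta$, by Lemma~\ref{lem:basic}.2. Every function part has tag $\tn$, by the side condition of \rn{App_\cap}. So there is no redex. Rules \rn{App_\to} and \rn{Open} are not used, so the tree is lossless and has measure $0$. Conversely, in a normal term, label the abstractions with $\its{}\infty\ta$ and all other subterms with $\its{}\infty\tn$.
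\end{proof}

\begin{definition}[Expansion of a labelling]\label{def:exp}
Let $M\longrightarrow M'$ contract $R=(\lambda x.P)\,Q$. List the occurrences of $x$ in any order as $x_1,\dots,x_k$, and let $Q_i$ be the copy of $Q$ that replaces $x_i$. Let $\pi'$ be a labelling of $M'$ whose dates are all later than $t$. Its \emph{expansion at date $t$} is the following labelling $\pi$ of $M$.
\begin{itemize}
\item For a subterm $S$ of $Q$, let $\pi(S):=\its{\pi'(S_1),\dots,\pi'(S_k)}to$. Here $S_i$ is the copy of $S$ in $Q_i$, and $o=\ta$ exactly when $S$ is an abstraction.
\item For a subterm $S$ of $P$, let $\pi(S):=\pi'(\sub SxQ)$. In particular $\pi(x_i)=\pi'(Q_i)$.
\item Let $\pi(\lambda x.P):=\pi(Q)\to\pi(P)$ and $\pi(R):=\pi(P)$.
\item Every other subterm keeps the type that it has in $\pi'$.
\end{itemize}
The step is \emph{harmless} for $\pi'$ if $k\ge1$, or if $Q$ is normal and every abstraction above $R$ that binds a variable of $Q$ has an arrow-free type in $\pi'$.
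\end{definition}

\begin{theorem}[Subject Reduction]\label{th:SR}
Let $\pi$ be a tight tree of $M$ whose earliest date $t$ is finite. Then there are a step $M\longrightarrow M'$ and a tight tree $\pi'$ of $M'$ such that $\pi$ is an expansion of $\pi'$ at date $t$, and $E(\pi)=E(\pi')\uplus\{t\}$. If $\pi$ is lossless, then so is $\pi'$, and the step is harmless for $\pi'$.
\end{theorem}

\begin{proof}
Call a subterm \emph{early} if its type has date $t$. Some subterm is early, since dates increase inside types. The term $M$ itself is not early, by tightness.

\emph{Locating the date.} Let $S$ be early. No date is earlier than $t$, so Lemma~\ref{lem:basic}.1--2 leaves two possibilities:
\begin{enumerate}
\item[(a)] the parent of $S$ is early, and both have intersection types;
\item[(b)] the parent of $S$ is an application whose function part has an arrow type of date $t$.
\end{enumerate}
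Going up from any early subterm, we must therefore meet case (b). An application as in (b) contributes $t$ to $E(\pi)$, so by disjointness there is exactly one. Call it $R=N\,Q$, and write
\[
\pi(Q)=B=\its{C_1,\dots,C_k}to,\qquad\pi(N)=B\to A,\qquad\pi(R)=A.
\]
As $\pi(N)$ is not an intersection, case (a) never leads up to $N$. Hence every early subterm is either $N$ or a subterm of $Q$.

\emph{$R$ is a redex.} If $N$ were an application, then by Lemma~\ref{lem:basic}.1 its function part would have an arrow type of date earlier than $t$. If $N$ were a free variable of $M$, its type would be inert. If $N$ were a bound variable, its binder would lie above $R$ and so would not be early; Lemma~\ref{lem:basic}.3 would then make $\pi(N)$ an intersection. All three cases are impossible, so $N=\lambda x.P$.

The $\abs$ judgement at $N$ cannot end with \rn{Open}, which needs a date earlier than $t$. So it ends with \rn{Abs_\to}. Thus $\pi(P)=A$, and we can list the occurrences of $x$ as $x_1,\dots,x_k$ with $\pi(x_i)=C_i$.

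\emph{Splitting the argument.} Every subterm $S$ of $Q$ has a type $\its{A^S_1,\dots,A^S_k}t{o_S}$. This holds for $Q$. It passes from a subterm to its children by Lemma~\ref{lem:basic}.1--2, because the alternative involves an arrow of date earlier than $t$.

So each application in $Q$ is justified by \rn{App_\cap}. Each abstraction in $Q$ is justified by \rn{Abs_\cap}, since \rn{Open} is excluded as before. The $i$-th premises of these rules say that $S\mapsto A_i^S$ is a typing tree $\pi_i$ of $Q$, of type $C_i$. The sets $E(\pi_i)$ partition the dates contributed by the applications in $Q$.

The same rules force $o_S=\ta$ for abstractions, and $o_S=\tn$ for applications and for variables bound in $Q$. A variable that is free in $Q$ also has tag $\tn$, by inertness or by Lemma~\ref{lem:basic}.3.

\emph{Typing the reduct.} Let $M'$ be the result of contracting $R$. Label the copy of $Q$ that replaces $x_i$ by $\pi_i$, and keep the other labels. The contractum has type $A$, as $R$ did.

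It remains to check the binders above $R$, and the context. Each occurrence in $Q$ of a variable free in $Q$, of type $\its{D_1,\dots,D_k}t\tn$, has become $k$ occurrences of types $D_1,\dots,D_k$. If the variable is bound above $R$, then $\abs$ still holds at its binder, by Lemma~\ref{lem:basic}.3. If it is free in $M$, then the $D_i$ are inert.

We obtain a tight tree $\pi'$ with $E(\pi')=E(\pi)\setminus\{t\}$. All its dates are later than $t$, and $\pi$ is its expansion.

Finally, let $\pi$ be lossless. The judgements of $\pi'$ are judgements of $\pi$, or premises of them, or come from Lemma~\ref{lem:basic}.3. So $\pi'$ is lossless. If $k=0$, the restriction on \rn{App_\cap} says that no function part in $Q$ is an abstraction, so $Q$ is normal. Lemma~\ref{lem:basic}.3 gives the condition on the binders.
\end{proof}

\begin{theorem}[Soundness]\label{th:sound}
If $M$ has a tight tree $\pi$ of measure $n$, then $n\in\Len(M)$. Moreover, $E(\pi)$ is the set of all finite dates that occur in $\pi$.
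\end{theorem}

\begin{proof}
By induction on $n$, using Lemma~\ref{lem:normal} if $\pi$ has no finite date, and Theorem~\ref{th:SR} otherwise.
\end{proof}

\section{Completeness}\label{sec:compl}

Subject Expansion holds for every $\beta$-step, whether or not it erases.

\begin{theorem}[Subject Expansion]\label{th:SE}
Let $M\longrightarrow M'$, and let $\pi'$ be a tight tree of $M'$ whose dates are all later than $t$. Then any expansion $\pi$ of $\pi'$ at date $t$ is a tight tree of $M$, and $E(\pi)=E(\pi')\uplus\{t\}$. If $\pi'$ is lossless and the step is harmless for $\pi'$, then $\pi$ is lossless.
\end{theorem}

\begin{proof}
We use the notation of Definition~\ref{def:exp} and check each subterm.
\begin{itemize}
\item At a subterm $S$ of $Q$, apply \rn{App_\cap} or \rn{Abs_\cap} to the judgements at $S_1,\dots,S_k$. The side condition holds because $t$ is finite. An application $S$ contributes the dates that the $S_i$ contributed.
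\item Inside $P$, the judgements are those of $\pi'$. Indeed $x_i$ has the type of $Q_i$, and no variable of $Q$ is bound in $P$.
\item At $\lambda x.P$ and at $R$, apply \rn{Abs_\to} and \rn{App_\to}. This contributes the new date $t$.
\item At an abstraction above $R$, apply \rn{Open} once for each occurrence of its variable in $Q$. The type of the abstraction has a date later than $t$, as required.
\end{itemize}
The other judgements are unchanged. The types of the free variables remain inert, and $M$ has the type of $M'$. New instances with $k=0$ arise only if $x\notin\fv(P)$, and then harmlessness gives the two restrictions on them.
\end{proof}

The rules only compare dates. We may therefore add $1$ to all the finite dates of a tree, so that a suitable $t$ always exists.

\begin{theorem}[Completeness]\label{th:compl}\leavevmode
\begin{enumerate}
\item If $n\in\Len(M)$, then $M$ has a tight tree of measure $n$.
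\item If $M$ is strongly normalising, then it has a tight lossless tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Point 1 is by induction on $n$, from Lemma~\ref{lem:normal} and Theorem~\ref{th:SE}.

For point 2 we follow the perpetual strategy, as in~\cite{BGL13}. Define the \emph{outer} subterms of a term inductively:
\begin{itemize}
\item the term itself is outer;
\item if $\lambda y.P$ is outer, then so is $P$;
\item if $y\,N_1\cdots N_p$ is outer, then so is each $N_i$;
\item if $(\lambda y.P)\,Q\,\vec N$ is outer and $y\notin\fv(P)$, then so is $Q$.
\end{itemize}
In a tight tree, an outer subterm has an arrow-free type, and so do the occurrences of its free variables. This holds at the root. It is preserved by the next two clauses thanks to Lemma~\ref{lem:basic}.4, and by the last one thanks to Lemma~\ref{lem:basic}.5.

We now argue by induction on $\longest(M)$. If $M$ is normal, we use Lemma~\ref{lem:normal}. Otherwise, descending through non-normal outer subterms, we reach an outer subterm $(\lambda x.P)\,Q\,\vec N$ in which $x\in\fv(P)$ or $Q$ is normal. Contract its head redex to get $M'$, and take a tight lossless tree $\pi'$ of $M'$. The abstractions above that redex are outer in $M$, and remain outer in $M'$. So their types in $\pi'$ are arrow-free and the step is harmless. Theorem~\ref{th:SE} concludes.
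\end{proof}

\section{Complexity results}\label{sec:complexity}

\subsection{All reduction sequences}

Theorems~\ref{th:sound} and~\ref{th:compl} together give our main result.

\begin{theorem}[Exact measure of all reductions]\label{th:all}
For every $\lambda$-term $M$ and every $n$, the term $M$ has a reduction to normal form of length exactly $n$ if and only if it has a tight tree of measure $n$.
\end{theorem}

\begin{corollary}
$M$ is weakly normalising if and only if it has a tight tree, and then $\shortest(M)$ is the least measure of such a tree. It is strongly normalising if and only if the set of these measures is non-empty and finite, and then $\longest(M)$ is the greatest one.
\end{corollary}

\begin{proof}
If $M$ is strongly normalising, then $\Len(M)$ is finite by K\"onig's lemma. If $M$ is only weakly normalising, then by confluence every prefix of an infinite reduction extends to the normal form, so $\Len(M)$ is infinite.
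\end{proof}

\subsection{Leftmost and longest reductions}

We now weight each date by the number of times its step would be performed if no work were shared.

\begin{definition}[Width]
Let $\pi$ be a tight tree. For $t\in E(\pi)$, let $\res(t)$ be the type $A$ in the unique instance of \rn{App_\to} with date $t$. For $\eps\in\{0,1\}$, define the \emph{width} of the types of $\pi$ by
\begin{align*}
w_\eps(B\to A)&:=w_\eps(A),&
w_\eps(\its{A_1,\dots,A_k}to)&:=\textstyle\sum_i w_\eps(A_i)\quad(k\ge1),\\
w_\eps(\its{}\infty o)&:=1,&
w_\eps(\its{}to)&:=\eps\cdot w_\eps(\res(t))\quad(t<\infty).
\end{align*}
This is well defined, because every finite date is in $E(\pi)$ and each recursive call is on a type of later date. Put $\|\pi\|_\eps:=\sum_{t\in E(\pi)}w_\eps(\res(t))$.
\end{definition}

To interpret these numbers we use two undated systems $\T_0$ and $\T_1$. Up to presentation, they are the systems of~\cite{AGK18} for leftmost and maximal evaluation; the second derives from~\cite{BGL13}. Their types are $\sigma::=\tn\mid\ta\mid[\sigma_1,\dots,\sigma_j]\to\sigma$, and $o$ now ranges over the two constants. Their rules are:
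\begin{gather*}
\frac{}{x:[\sigma]\vdash x:\sigma}\,\rn{var}\qquad
\frac{\Gamma,x:[\vec\sigma]\vdash M:\sigma}{\Gamma\vdash\lambda x.M:[\vec\sigma]\to\sigma}\,\rn{abs}\qquad
\frac{\Gamma,x:[\tn,\dots,\tn]\vdash M:o}{\Gamma\vdash\lambda x.M:\ta}\,\rn{abs^\circ}\\[6pt]
\frac{\Gamma\vdash M:[\sigma_1,\dots,\sigma_j]\to\sigma\quad(\Delta_i\vdash N:\sigma_i)_{1\le i\le j}}
{\Gamma+\sum_i\Delta_i\vdash M\,N:\sigma}\,\rn{app}\qquad
\frac{\Gamma\vdash M:\tn\quad\Delta\vdash N:o}{\Gamma+\Delta\vdash M\,N:\tn}\,\rn{app^\circ}
\end{gather*}
In $\T_1$ only, rule \rn{app} with $j=0$ has one further premise $\Delta\vdash N:o$, and $\Delta$ is added to the context of the conclusion. Thus a tree of $\T_1$ types every subterm at least once. A tree is \emph{tight} if its type is a constant and its context contains only $\tn$. The next lemma is from~\cite{AGK18}; we include its short proof.

\begin{lemma}[Undated trees]\label{lem:undated}
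A tight tree of $\T_\eps$ for $M$ has exactly $f_\eps(M)$ uses of \rn{app}.
\end{lemma}

\begin{proof}
By induction on the number of rules, following~\eqref{eq:rec}. If $M=\lambda x.P$, the last rule is \rn{abs^\circ} and its premise is tight. If $M=x\,N_1\cdots N_p$, then $x$ has type $\tn$. So the $p$ applications use \rn{app^\circ}, and each $N_i$ has one tight tree.

If $M=(\lambda x.P)\,Q\,\vec N$, the head redex is typed once, by \rn{abs} and \rn{app}. Delete these two rules, and replace the \rn{var} rules of $x$ by the corresponding trees of $Q$. This gives a smaller tight tree of $\sub PxQ\,\vec N$. The further premise of $\T_1$ is present exactly when $x\notin\fv(P)$. In that case it is left over, and is a tight tree of $Q$.
\end{proof}

\begin{theorem}[Complexity result]\label{th:weights}
Let $\pi$ be any tight dated tree of $M$.
\begin{enumerate}
\item $\leftmost(M)=\|\pi\|_0$.
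\item If $\pi$ is lossless, then $M$ is strongly normalising and $\longest(M)=\|\pi\|_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eps=0$, or let $\eps=1$ and $\pi$ be lossless. By induction on the measure of $\pi$, we build a tight tree $\Phi$ of $\T_\eps$ for $M$ such that:
\begin{enumerate}
\item[(i)] each subterm $S$ is typed exactly $w_\eps(\pi(S))$ times in $\Phi$;
\item[(ii)] if $\pi(S)$ is arrow-free, then $\Phi$ gives only constant types to $S$;
\item[(iii)] $\Phi$ has $\|\pi\|_\eps$ uses of \rn{app}.
\end{enumerate}
Lemma~\ref{lem:undated} then gives the result.

If the measure is $0$, then $M$ is normal. We type each subterm once with a constant, using \rn{var}, \rn{abs^\circ} and \rn{app^\circ}.

Otherwise, by Theorem~\ref{th:SR}, $\pi$ is an expansion at some date $t$ of a tight tree $\pi'$, and we have a tree $\Phi'$ for $\pi'$. We use the notation of Definition~\ref{def:exp}. The types of $\pi'$ have the same widths in both trees, and $\res(t)=\pi(R)$. By (i), the contractum is typed by $w_\eps(\res(t))$ subtrees of $\Phi'$.

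In each of these subtrees, cut out the subtrees that type one of $Q_1,\dots,Q_k$, and replace each by a \rn{var} rule for $x$. Then apply \rn{abs}, and apply \rn{app} with the subtrees that were cut out as premises. This types $R$ with the same type and context as before, except in one case.

The exception is $\eps=1$ and $k=0$, where \rn{app} needs its further premise. The step is then harmless. So $Q$ is normal, and we type it with constants as in the base case. This adds some copies of $\tn$ to the types of the free variables of $Q$. By harmlessness and (ii), the binders of these variables are always typed by \rn{abs^\circ}, which allows such an addition. So does tightness, for variables that are free in $M$.

Call the resulting tree $\Phi$. It has $w_\eps(\res(t))$ new uses of \rn{app}, which gives (iii). If $k\ge1$, a subterm $S$ of $Q$ inherits all the typings of $S_1,\dots,S_k$. If $k=0$, it is typed $\eps\cdot w_\eps(\res(t))$ times, with constants. Each $x_i$ inherits the typings of $Q_i$, and $R$ inherits those of the contractum. The abstraction $\lambda x.P$, whose dated type is an arrow, is typed as often as $P$. The other subterms are typed as before. This gives (i) and (ii).
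\end{proof}

\begin{remark}
With Theorem~\ref{th:compl}, this shows that $M$ is strongly normalising if and only if it has a tight lossless tree, and that any such tree gives $\longest(M)$. All the widths $w_1$ are at least $1$. So if the tree describes a longest reduction, then every $w_1(\res(t))$ equals $1$, and the formula is a plain count of arrows, as in~\cite{BGL13}.

The steps of a $\lambda I$-term are always harmless, so all its tight trees are lossless. For these terms, a tree that describes a shortest reduction also gives the length of the longest one. In the first tree of Example~\ref{ex:two}, the dates $1$ and $2$ have weights $2$ and $1$, for a total of $3$.
\end{remark}

\subsection{The cost of leftmost reduction}

\begin{theorem}[Exponential bound]\label{th:exp}
If $M$ reduces in $n$ steps to a normal form with $\ell$ variable occurrences, then
\[
\leftmost(M)\le\ell\,(2^n-1).
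\]
Conversely, for every multiple $n$ of $3$, some $\lambda I$-term $M$ reduces to $I$ in $n$ steps and has $\leftmost(M)=\frac32(3^{n/3}-1)$.
\end{theorem}

\begin{proof}
Expand along the given reduction to get a dated tree, and follow the construction in the proof of Theorem~\ref{th:weights} with $\eps=0$. The tree of the normal form has $\ell$ uses of \rn{var} and none of \rn{app}.

Suppose that $\Phi'$ has $v$ uses of \rn{var}. The subtrees that type the contractum are pairwise disjoint, and each contains a \rn{var} rule. So $\Phi$ has at most $v$ new uses of \rn{app}. The subtrees that are cut out are also pairwise disjoint, so $\Phi$ has at most $2v$ uses of \rn{var}. After $n$ expansions there are at most $\ell(1+2+\dots+2^{n-1})$ uses of \rn{app}.

For the converse, let $X_0:=I$ and $X_{m+1}:=(\lambda f.f\,f\,f)\,X_m$. Reducing from the inside, $X_m$ reaches $I$ in $3m$ steps. Its leftmost reduction, of length $L_m$ say, never goes under an abstraction. Indeed, by induction, that of $X_{m+1}$ is
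\[
X_{m+1}\longrightarrow X_mX_mX_m\longrightarrow^{L_m}I\,X_mX_m\longrightarrow X_mX_m\longrightarrow^{L_m}I\,X_m\longrightarrow X_m\longrightarrow^{L_m}I.
\]
So $L_{m+1}=3L_m+3$, and $L_m=\frac32(3^m-1)$.
\end{proof}

A Church boolean has $\ell=1$. In the setting of~\cite{AL13}, the worst-case length of the standard reduction is therefore $2^{\Theta(n)}$. For $\lambda I$-terms the same bounds hold for $\longest(M)$.

\section{Shortest reduction sequences}\label{sec:short}

The longest length is a count on a tight tree of $\T_1$, which plays the role of the principal tree of~\cite{BGL13}. We now show that no efficient computation on that tree gives the shortest length, even approximately, unless $\mathrm P=\mathrm{NP}$.

\subsection{From graphs to terms}

Let $G$ be a graph with vertices $1,\dots,n$, where $n\ge1$, and with $m$ edges. Let $\alpha(G)$ be the largest size of an independent set. Let $d_i$ be the number of neighbours of $i$ that are greater than $i$, so that $\sum_id_i=m$.

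Fix a variable $c$. We define normal $\lambda I$-terms $W_r(y)$, with free variables $c$ and $y$, by
\[
W_0(y):=y\,c,\qquad
W_{r+1}(y):=y\,\bigl(\lambda g.\,c\,(g\,I)\,(g\,I)\bigr)\,(\lambda h.B_1),
\]
where, for $1\le i\le n$,
\begin{align*}
B_i&:=y\,(\lambda x_i.B_{i+1})\,Q_i,\\
B_{n+1}&:=c\ x_1\cdots x_n\,(x_1\,I)\cdots(x_n\,I),\\
Q_i&:=\lambda z.\,c\ \underbrace{W_r(z)\cdots W_r(z)}_{2d_i+3}\ W_r(h)\ x_{j_1}\cdots x_{j_p},
\end{align*}
and $j_1,\dots,j_p$ are the neighbours of $i$ that are smaller than $i$. Let $M_r:=W_r(I)$.

In $M_{r+1}$, the redex on $g$ copies $B_1$ before $h$ can be instantiated. Contracting the redex on $x_i$ before that copy shares the work $W_r(z)$, but duplicates the work $W_r(h)$. The weights make this profitable unless a neighbour of $i$ does the same.

\begin{lemma}[Shortest reductions of $M_r$]\label{lem:graph}
Let $K:=8n+4m-\alpha(G)$. Then $K^r\le\shortest(M_r)\le3K^r$.
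\end{lemma}

\begin{proof}
Let $s_r:=\shortest(M_r)$, so that $s_0=1$. It is enough to show that
\begin{equation}\label{eq:step}
K\,s_r\ \le\ s_{r+1}\ \le\ K\,s_r+5n+4.
\end{equation}
Indeed $K\ge7n$, so this gives $K^r\le s_r\le K^r\bigl(1+\frac{5n+4}{K-1}\bigr)\le3K^r$.

\emph{The reductions of $M_{r+1}$.} Call \emph{blocks} the displayed subterms $W_r(z)$ and $W_r(h)$, and their descendants. Outside the blocks, the only variables used as function parts are $c$, $g$ and the $x_i$. The last two are applied only to $I$, and these applications are arguments of $c$. So the steps outside the blocks are:
\begin{itemize}
\item the \emph{release} steps, which contract a copy of $I$ that stands for $y$;
\item one $g$-step, which contracts the redex on $g$, and two $h$-steps;
\item the $x_i$-steps, and the $z$-steps that they create on $x_i\,I$.
\end{itemize}
Only $I$ is ever substituted for $h$ or $z$, and a block is always an argument of $c$. A block is thus normal until it is \emph{unlocked} by an $h$-step or a $z$-step, when it becomes $M_r$. From then on it can only be copied, or reduced internally.

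\emph{Lower bound.} Take a reduction of $M_{r+1}$ to normal form. Nothing is erased, so each block that is unlocked has a descendant in the normal form. At least $s_r$ steps take place along that line of descendants. Different unlockings have disjoint descendants. So it suffices to show that there are at least $K$ unlockings.

Let $J$ be the set of those $i$ whose $x_i$-step comes before the $g$-step. Just before the $g$-step, the number $q_i$ of copies of the block $W_r(h)$ of $Q_i$ satisfies
\begin{equation}\label{eq:q}
q_i=1\ \text{ if }i\notin J,\qquad\quad q_i=2+\sum_{j>i,\ j\text{ adjacent to }i}q_j\ \text{ if }i\in J.
\end{equation}
This is because $x_i$ occurs twice in $B_{n+1}$, and once in $Q_j$ for each greater neighbour $j$. The order of the steps does not matter.

The $g$-step doubles these blocks, and all of them are unlocked later. In addition, each $z$-step on $x_i\,I$ unlocks $2d_i+3$ blocks. There is at least one such step if $i\in J$, and there are two if $i\notin J$. So the number of unlockings is at least
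\[
u(J):=2\sum_iq_i+2\sum_i(2d_i+3)-\sum_{i\in J}(2d_i+3).
\]
Let $e(J)$ be the number of edges inside $J$. Since $q_j\ge2$ for $j\in J$, equation~\eqref{eq:q} gives
\[
\sum_iq_i\ge n+\sum_{i\in J}(1+d_i)+e(J),
\qquad\text{hence}\qquad
u(J)\ge8n+4m-|J|+2e(J),
\]
with equality if $J$ is independent. Removing one end of each edge inside $J$ leaves an independent set, so $|J|-e(J)\le\alpha(G)$. Therefore $u(J)\ge K$.

\emph{Upper bound.} Let $J$ be a largest independent set. Perform, in this order:
\begin{itemize}
\item the $n+1$ release steps;
\item the $x_i$-step and the $z$-step for each $i\in J$;
\item the $g$-step and the two $h$-steps;
\item in both copies, the $x_i$-step and the $z$-step for each $i\notin J$.
\end{itemize}
Normalise each block, in $s_r$ steps, as soon as it is unlocked. There are exactly $u(J)=K$ unlockings, and at most $5n+4$ steps outside the blocks. This proves~\eqref{eq:step}.
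\end{proof}

\begin{lemma}[Size of the instances]\label{lem:size}
Fix $r$ and $\Delta$. If $G$ has maximum degree at most $\Delta$, then its vertices can be numbered so that $M_r$, a longest reduction of $M_r$ written out in full, and a tight tree of $\T_1$ for $M_r$ can all be computed in polynomial time.
\end{lemma}

\begin{proof}
Colour $G$ greedily with $\Delta+1$ colours, and number the vertices colour by colour. An increasing path then has at most $\Delta+1$ vertices. So the numbers $q_i$ of~\eqref{eq:q} are bounded in terms of $\Delta$ alone, for every $J$.

Consequently every reduct of $M_{r+1}$ has $O(n)$ blocks and $O(n)$ other symbols. Every reduction has $O(n)$ steps outside the blocks, and each other step takes place in an ancestor of one of the $O(n)$ blocks of its last term. By induction, all the reducts and all the reductions of $M_r$ have size and length $O(n^r)$. The leftmost reduction is a longest one, by~\eqref{eq:rec}.

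Next we build, by induction on $r$, a tree of $\T_1$ that gives $W_r(y)$ the type $\tn$. In this tree $c$ has only the type $\tn$, and each type of $y$ has the form $[\sigma]\to\sigma$, and so is a type of $I$. For $r=0$, give $y$ the type $[\tn]\to\tn$.

For $r+1$, type $\lambda h.B_1$ twice. In each of these typings, $Q_i$ is typed $q_i$ times, with $J=\{1,\dots,n\}$ in~\eqref{eq:q}. One typing of $Q_i$ has an arrow type and serves for $x_i\,I$; it uses the tree for $r$ on the blocks $W_r(z)$. The other typings have type $\ta$, and type these blocks with constants. Every block $W_r(h)$ uses the tree for $r$. The $I$ in $g\,I$ or in $x_i\,I$ is typed once for each type of $h$ or $z$. Each displayed $y$ gets $[\sigma]\to\sigma$, where $\sigma$ is the type of the abstraction that follows it.

Each level increases the size of the tree, types included, only polynomially. Finally, replace the \rn{var} rules of $y$ by typings of $I$.
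\end{proof}

\subsection{Hardness}

We use the following consequence of the PCP theorem~\cite{ALMSS98} and of~\cite{PY91}. There are constants $\Delta$ and $\delta>0$ for which this problem is NP-hard: given a graph $G$ on $n$ vertices with maximum degree at most $\Delta$, and an integer $b\le n$, distinguish $\alpha(G)\ge b$ from $\alpha(G)\le b-\delta n$.

\begin{theorem}[Hardness of the shortest length]\label{th:hard}
For every constant $\gamma\ge1$, it is NP-hard to approximate $\shortest(M)$ within a factor $\gamma$ on strongly normalising $\lambda I$-terms. This holds even if the input includes a tight tree of $\T_1$ for $M$ and a longest reduction of $M$ written out in full.
\end{theorem}

\begin{proof}
Let $\eta:=\delta/(8+2\Delta)$, and fix $r$ with $(1+\eta)^r>3\gamma$. Given $(G,b)$, compute $M_r$ and the additional input by Lemma~\ref{lem:size}. Put $K_0:=8n+4m-b$, which is at most $(8+2\Delta)n$.

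If $\alpha(G)\ge b$, then $\shortest(M_r)\le3K_0^r$ by Lemma~\ref{lem:graph}. If $\alpha(G)\le b-\delta n$, then $K\ge(1+\eta)K_0$, and so $\shortest(M_r)>3\gamma K_0^r$.
\end{proof}

The principal trees of~\cite{BGL13} can be used instead. For a $\lambda I$-term, they are obtained from the tight trees of $\T_1$ by replacing each constant with the principal type of the corresponding subterm of the normal form. On our instances this keeps the size polynomial.

The obstruction does not depend on the choice of typing system.

\begin{corollary}[No principal trees for shortest reductions]\label{cor:nogo}
Suppose that some relation ``$\Pi$ certifies the value $j$ for $M$'' is decidable in polynomial time and holds only when $j=\shortest(M)$. Suppose also that every normalising $\lambda I$-term has a certificate whose size is polynomial in that of its leftmost reduction, written out in full. Then $\mathrm{NP}=\mathrm{coNP}$.
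\end{corollary}

\begin{proof}
In the previous proof, a certificate for $M_r$ with $j>3K_0^r$ would be a polynomial-size witness for a negative instance of an NP-hard problem.
\end{proof}

\section{Conclusion}\label{sec:concl}

Adding dates to non-idempotent intersections turns an exact measure of the longest reduction into an exact description of the lengths of all reductions to normal form. Each tree also determines the leftmost length and, if it is lossless, the longest length. The two ends of the range behave differently: a single tree certifies the maximum, whereas the minimum is hard even to approximate from a principal tree.

Two questions remain open. We have not determined the base of the exponential in Theorem~\ref{th:exp}, which our bounds place between $3^{1/3}$ and $2$. We have also treated only the pure $\lambda$-calculus, and not the two calculi with explicit substitutions that are studied in~\cite{BGL13}. In those calculi, a substitution is created and copied by different steps, so an arrow and its domain would need separate dates.

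\end{document}
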